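\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldlemma}{Lemma}
\renewcommand{\theoldlemma}{\Alph{oldlemma}}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

\title[On prescribed zeros and coefficients of finite order]
{On prescribed zeros for linear differential equations with a coefficient of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the zero-sequences of solutions of $f''+Af=0$, where $A$ is an entire function of finite order, and determine the least possible order of $A$. For sequences of finite exponent of convergence, the necessary condition found by Bank in 1988 turns out to be sufficient.
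\end{abstract}

\maketitle


\section{Introduction}

This paper concerns the zeros of solutions of
\begin{equation} \label{eq:de}
f''+Af=0,
\end{equation}
where $A$ is entire. Throughout, $\Lambda=\{z_k\}_{k=1}^\infty$ is a sequence of distinct complex numbers with $0<|z_1|\leq |z_2|\leq\dotsb$ and $z_k\to\infty$. Up to a translation, every infinite zero-sequence of a non-trivial solution has this form. We say that $A$ \emph{realizes} $\Lambda$ if \eqref{eq:de} has a solution whose zero-sequence is exactly~$\Lambda$.

In answer to a question of Bor\r{u}vka, \v{S}eda \cite{Seda} proved that every $\Lambda$ is realized by some entire function; see also \cite{Shen}, and see \cite{HL} for the history. Bank \cite{Bank} discovered that this is no longer true if the order $\rho(A)$ is required to be finite. The problem is then to decide which sequences are realized by a coefficient of finite order and, more precisely, to find
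\begin{equation*}
\rho_*(\Lambda)=\inf\big\{\rho(A) : A \text{ realizes } \Lambda\big\}.
\end{equation*}
For sequences of finite exponent of convergence, Bank gave a necessary condition, Sauer \cite{Sauer} gave a different sufficient condition, and Heittokangas and Laine \cite{HL} refined their results. As far as we know, no characterization has been given, and the case of infinite exponent of convergence has not been treated.

We solve the problem for all sequences. First we prove that Bank's condition is sufficient, and that it amounts to a lower bound for the distances between the points. Our main result, Theorem~\ref{thm:main}, determines $\rho_*(\Lambda)$ without any assumption on $\Lambda$. We then describe geometrically the sequences all of whose subsequences are realized by coefficients of at most a given order. The last section finds all relations between $\rho_*(\Lambda)$, the separation exponent of $\Lambda$ and its exponent of convergence.

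We write $M(r,g)=\max_{|z|=r}|g(z)|$, and $n(r)$ is the number of points of $\Lambda$ in $|z|\leq r$. Estimates containing $\eps$ hold for every $\eps>0$, with constants which may depend on $\eps$.


\section{Separation of zeros}

We measure the distribution of $\Lambda$ by three numbers in $[0,\infty]$. Put
\begin{equation*}
d_k=\min_{m\neq k}|z_k-z_m|, \qquad c_k=\sum_{m\neq k}\log^+\frac{1}{|z_k-z_m|},
\end{equation*}
and define
\begin{equation*}
\lambda=\limsup_{k\to\infty}\frac{\log k}{\log|z_k|},\quad
\sigma=\limsup_{k\to\infty}\frac{\log^+\log^+(1/d_k)}{\log|z_k|},\quad
\tau=\limsup_{k\to\infty}\frac{\log^+c_k}{\log|z_k|}.
\end{equation*}
Thus $\lambda$ is the exponent of convergence, and we call $\sigma$ the separation exponent. Since $\log^+(1/d_k)\leq c_k\leq n(|z_k|+1)\log^+(1/d_k)$, we have
\begin{equation} \label{eq:st}
\sigma\leq\tau\leq\sigma+\lambda.
\end{equation}

If $\lambda<\infty$, let $p$ be the least integer for which $\sum|z_m|^{-p-1}<\infty$, and put $p_m=p$ for all $m$. If $\lambda=\infty$, put $p_m=\lfloor\log m\rfloor$. In both cases
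\begin{equation*}
P(z)=\prod_{m=1}^\infty\Big(1-\frac{z}{z_m}\Big)\exp\bigg(\sum_{j=1}^{p_m}\frac1j\Big(\frac{z}{z_m}\Big)^j\bigg)
\end{equation*}
is entire. Its logarithmic derivative is
\begin{equation} \label{eq:v}
v(z)=\frac{P'(z)}{P(z)}=\sum_{m=1}^\infty\frac{(z/z_m)^{p_m}}{z-z_m},
\end{equation}
and the constant term in the Laurent expansion of $v$ at $z_k$ is
\begin{equation} \label{eq:b}
b_k=\frac{P''(z_k)}{2P'(z_k)}=\frac{p_k}{z_k}+\sum_{m\neq k}\frac{(z_k/z_m)^{p_m}}{z_k-z_m}.
\end{equation}

Suppose that $\lambda<\infty$. Bank \cite{Bank} proved that if $\Lambda$ is realized by a coefficient of finite order, then
\begin{equation} \label{eq:bank}
|b_k|\leq\exp(|z_k|^q) \quad \text{for some $q>0$ and all large $k$.}
\end{equation}
Sauer \cite{Sauer} proved that such a coefficient exists provided that
\begin{equation} \label{eq:sauer}
|P'(z_k)|\geq\exp(-|z_k|^q) \quad \text{for some $q>0$ and all large $k$.}
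\end{equation}
The sum in \eqref{eq:b} may be small through cancellation even if $z_k$ has extremely close neighbors. The next result shows that this cannot happen at all points simultaneously.

\begin{theorem} \label{thm:bank}
If $\lambda<\infty$, then
\begin{equation} \label{eq:beta}
\limsup_{k\to\infty}\frac{\log^+\log^+|b_k|}{\log|z_k|}=\sigma,
\end{equation}
and the following conditions are equivalent:
\begin{enumerate}
\item[\rm (i)] $\Lambda$ is realized by a coefficient of finite order;
\item[\rm (ii)] Bank's condition \eqref{eq:bank} holds;
\item[\rm (iii)] $d_k\geq\exp(-|z_k|^q)$ for some $q>0$ and all large $k$;
\item[\rm (iv)] Sauer's condition \eqref{eq:sauer} holds.
\end{enumerate}
\end{theorem}

The essential point is \eqref{eq:beta}, and with it the implication (ii) $\Rightarrow$ (iii). The other implications follow from known tools. We use Melnikov's observation that symmetrizing the Cauchy kernel produces a non-negative quantity, the square of the Menger curvature.

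\begin{oldlemma}[\cite{Melnikov}] \label{lemma:melnikov}
If $w_1,\dotsc,w_N\in\C$ are distinct, then
\begin{equation*}
\sum_{k=1}^N\sum_{m\neq k}\frac{1}{|w_k-w_m|^2}\leq\sum_{k=1}^N\bigg|\sum_{m\neq k}\frac{1}{w_k-w_m}\bigg|^2.
\end{equation*}
\end{oldlemma}

\begin{proof}
Expand the right-hand side. The diagonal terms give the left-hand side, and each remaining term involves three distinct points. Three points with mutual distances $a,b,c$ contribute in total
\begin{equation*}
\frac{b^2+c^2-a^2}{b^2c^2}+\frac{c^2+a^2-b^2}{c^2a^2}+\frac{a^2+b^2-c^2}{a^2b^2}=\frac{16\Delta^2}{(abc)^2}\geq0
\end{equation*}
by Heron's formula, where $\Delta$ is the area of their triangle.
\end{proof}

We also need estimates for $P$ and $v$. The exceptional set of radii will be
\begin{equation*}
E=\bigcup_{m=1}^\infty\big(|z_m|-m^{-2},\,|z_m|+m^{-2}\big),
\end{equation*}
whose measure is less than $4$.

\begin{lemma} \label{lemma:growth}
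The following estimates hold as $r=|z|\to\infty$.
\begin{enumerate}
\item[\rm (i)] If $r\notin E$, then $\log^+\big(|v(z)|+|v'(z)|\big)=O\big(\log r\cdot\log n(8r)\big)$. This is $O(\log^2r)$ if $\lambda<\infty$, and $O(r^{\sigma+\eps})$ if $\sigma<\infty$.
\item[\rm (ii)] If $\lambda<\infty$ and $z\notin\Lambda$, then
\begin{equation*}
\log|P(z)|=-\sum_{m=1}^\infty\log^+\frac{1}{|z-z_m|}+O(r^{\lambda+\eps}).
\end{equation*}
In particular, $\big|\log|P(z)|\big|=O(r^{\lambda+\eps})$ for $r\notin E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N=n(8r)$, and let $v_m$ be the $m$th term in \eqref{eq:v}. Then $v_m'/v_m=p_m/z-1/(z-z_m)$. For $m\leq N$ we have $|z-z_m|\geq N^{-2}$, $|z/z_m|\leq r/|z_1|$ and $p_m=O(\log N)$. Hence these terms and their derivatives contribute at most $\exp(O(\log r\log N))$. For $m>N$ we have $|z-z_m|\geq|z_m|/2\geq1$, and so
\begin{equation*}
\sum_{m>N}\big(|v_m(z)|+|v_m'(z)|\big)\leq2\sum_{m>N}\frac{(p_m+2)\,r^{p_m}}{|z_m|^{p_m+1}}.
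\end{equation*}
This is $O(r^p)$ if $\lambda<\infty$, and at most $2\sum(p_m+2)8^{-p_m}<\infty$ if $\lambda=\infty$. The first assertion follows. If $\lambda<\infty$, then $\log n(r)=O(\log r)$. If $\sigma<\infty$, then the points of $\Lambda$ in $|z|\leq r$ are centers of disjoint discs of radius $\exp(-Cr^{\sigma+\eps})$, and a comparison of areas gives $\log n(r)=O(r^{\sigma+\eps})$.

(ii) Recall that $p\leq\lambda\leq p+1$. If $|z_m|>2r$, then $|z-z_m|>1$, and the logarithm of the modulus of the $m$th factor of $P$ is $O(|z/z_m|^{\alpha})$ for $\alpha=\min\{\lambda+\eps,p+1\}$. If $|z_m|\leq2r$, then this logarithm is
\begin{equation*}
-\log^+\frac{1}{|z-z_m|}+O(\log r)+O\big(|z/z_m|^{\lambda+\eps}\big).
\end{equation*}
Since $\sum|z_m|^{-\alpha}<\infty$, summation gives the formula. For $r\notin E$ the sum appearing in it is at most $2n(2r)\log n(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bank}]
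Denote the left-hand side of \eqref{eq:beta} by $\beta$. For large $k$, choose $R\in(|z_k|+1,2|z_k|)\setminus E$ and let $N=n(R)$. The function $v(z)-\sum_{m\leq N}(z-z_m)^{-1}$ is analytic in $|z|\leq R$. By Lemma~\ref{lemma:growth}(i) and the maximum principle, its modulus is at most $K=\exp(C\log^2R)$ there. Evaluating it at $z_l$ gives
\begin{equation*}
\bigg|b_l-\sum_{m\leq N,\ m\neq l}\frac{1}{z_l-z_m}\bigg|\leq K,\quad l=1,\dotsc,N.
\end{equation*}
Hence $|b_k|\leq N/d_k+K$, and $\beta\leq\sigma$ because $\log N=O(\log R)$. If $d_k<1$, then a nearest neighbor of $z_k$ is among $z_1,\dotsc,z_N$, and Lemma~\ref{lemma:melnikov} yields
\begin{equation*}
d_k^{-2}\leq N\Big(K+\max_{l\leq N}|b_l|\Big)^2.
\end{equation*}
Therefore $\sigma\leq\beta$. This proves \eqref{eq:beta} and the equivalence of (ii) and (iii).

Letting $z\to z_k$ in Lemma~\ref{lemma:growth}(ii), we find that $\log|P'(z_k)|=-c_k+O(|z_k|^{\lambda+\eps})$. Thus (iv) means that $\tau<\infty$, which is equivalent to (iii) by \eqref{eq:st}. The implication (iv) $\Rightarrow$ (i) is Sauer's theorem. It is also contained in Corollary~\ref{cor:bounds} below, whose proof does not use it.

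The implication (i) $\Rightarrow$ (iii) comes from a classical argument, see \cite{Nehari}, which is valid for all $\lambda\leq\infty$. Let $f$ be a solution of \eqref{eq:de} with zero-sequence $\Lambda$, and suppose that $d_k<1$. Let $y$ be the restriction of $f$ to the segment from $z_k$ to a nearest neighbor, parametrized by arc length, and put $M=M(|z_k|+1,A)$. Integration by parts and Wirtinger's inequality give
\begin{equation*}
0<\int|y'|^2=\bigg|\int y''\,\overline{y}\bigg|\leq M\int|y|^2\leq\frac{Md_k^2}{\pi^2}\int|y'|^2.
\end{equation*}
Consequently, for any $A$ which realizes $\Lambda$,
\begin{equation} \label{eq:nehari}
M(|z_k|+1,A)\geq\pi^2d_k^{-2} \ \text{ if } d_k<1, \qquad\text{and so}\qquad \sigma\leq\rho(A).
\end{equation}
The proof is complete.
\end{proof}


\section{Order of the coefficient}

From now on $\lambda=\infty$ is allowed. Let $L_n$ be the polynomial of degree less than $n$ which takes the values $b_1,\dotsc,b_n$ at $z_1,\dotsc,z_n$, that is,
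\begin{equation} \label{eq:L}
L_n(z)=\sum_{k=1}^nb_k\prod_{m\leq n,\ m\neq k}\frac{z-z_m}{z_k-z_m}.
\end{equation}
By \eqref{eq:b}, these polynomials are given explicitly in terms of $\Lambda$. The following characterization is our main result.

\begin{theorem} \label{thm:main}
Let $0\leq s<\infty$. The sequence $\Lambda$ is realized by a coefficient of order at most $s$ if and only if $\sigma\leq s$ and
\begin{equation} \label{eq:crit}
\sup_{n\in\N}\ \sup_{|z|\leq|z_n|}\ \frac{|L_n(z)|}{\exp(|z|^t)+2^{-n}\exp(|z_n|^t)}<\infty
\end{equation}
for every $t>s$.
\end{theorem}

Thus $\rho_*(\Lambda)$ is the larger of $\sigma$ and the infimum of all $t>0$ satisfying \eqref{eq:crit}, where $\inf\emptyset=\infty$. Moreover, a coefficient of order exactly $\rho_*(\Lambda)$ always exists. Ouna\"ies \cite{Ounaies} used divided differences to describe the traces of entire functions of restricted growth on sequences which are not sets of uniqueness. Condition \eqref{eq:crit} is of the same nature, but its two terms allow it to cover the uniqueness range $s<\lambda$ as well.

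To prove Theorem~\ref{thm:main} we write the solution as $f=Pe^g$, and remove the poles of $f''/f$ by prescribing $g'$ on $\Lambda$. This reduction is well known; see \cite{Bank,HL,Sauer} for the plane and \cite{Grohn,GH} for the disc. We need to know that it loses no information on the order, whatever the value of $\lambda$.

\begin{lemma} \label{lemma:linear}
The coefficients which realize $\Lambda$ are precisely the functions
\begin{equation} \label{eq:riccati}
A=-u'-u^2,\qquad u=v-h,
\end{equation}
where $h$ is entire and $h(z_k)=b_k$ for all $k$. For these functions,
\begin{equation*}
\rho(A)=\max\{\sigma,\rho(h)\}.
\end{equation*}
\end{lemma}

\begin{proof}
The entire functions with zero-sequence $\Lambda$ are $f=Pe^g$ with $g$ entire. If $h=-g'$, then $f'/f=u$ and $f''/f=u'+u^2$. Near $z_k$ we have
\begin{equation*}
u'(z)+u(z)^2=\frac{2\,(b_k-h(z_k))}{z-z_k}+O(1),
\end{equation*}
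which proves the first assertion.

By \eqref{eq:nehari} we have $\sigma\leq\rho(A)$, so we may assume that $\sigma<\infty$. Then Lemma~\ref{lemma:growth}(i), \eqref{eq:riccati} and the maximum principle give $\rho(A)\leq\max\{\sigma,\rho(h)\}$. It remains to show that $\rho(h)\leq\rho(A)$ when $h$ is non-constant and $s=\rho(A)<\infty$.

Borel's lemma \cite[Lemma~2.4]{Hayman} states that a continuous increasing function $T\geq1$ satisfies $T(r+1/T(r))\leq2T(r)$ outside a set of finite measure. Apply it to $T(r)=M(r,h)^{1/2}$. By Cauchy's estimate, $M(r,h')\leq4M(r,h)^{3/2}$ outside such a set. Since $h^2=h'+2vh-v'-v^2-A$ and $\sigma\leq s$, we obtain
\begin{equation*}
M(r,h)^2\leq4M(r,h)^{3/2}+\exp(r^{s+\eps})\,M(r,h)
\end{equation*}
for all large $r$ outside a set of finite measure. As $M(r,h)\to\infty$, it follows that $M(r,h)\leq2\exp(r^{s+\eps})$ for such $r$. By monotonicity, $\rho(h)\leq s$.
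\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:linear}, we have to prove that \eqref{eq:crit} holds for all $t>s$ if and only if there is an entire function $h$ with $\rho(h)\leq s$ and $h(z_k)=b_k$ for all $k$.

Suppose that $h$ exists, and let $|z|\leq|z_n|$. Hermite's remainder formula
\begin{equation*}
h(z)-L_n(z)=\frac{1}{2\pi i}\int_{|\zeta|=5|z_n|}\frac{h(\zeta)}{\zeta-z}\prod_{k=1}^n\frac{z-z_k}{\zeta-z_k}\,d\zeta
\end{equation*}
shows that $|L_n(z)|\leq|h(z)|+2^{1-n}M(5|z_n|,h)$. Hence \eqref{eq:crit} holds for $t>s$. For the converse we distinguish two cases.

\subsubsection*{Case $s<\lambda$}
Fix $t_0\in(s,\lambda)$. By the definition of $\lambda$, there are infinitely many $n$ with $n\log2\geq|z_n|^{t_0}\geq1$. For these $n$ and each $t\in(s,t_0]$, \eqref{eq:crit} gives
\begin{equation*}
|L_n(z)|\leq C(t)\exp(|z|^t),\quad|z|\leq|z_n|.
\end{equation*}
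By Montel's theorem, a subsequence of these polynomials converges locally uniformly to an entire function $h$. Then $\rho(h)\leq s$ and $h(z_k)=b_k$ for all $k$.

\subsubsection*{Case $s\geq\lambda$}
We use a Mittag-Leffler series with grouped terms. For $j\in\N$ choose $R_j\in[4^j,2\cdot4^j]\setminus E$, and let $\Omega_j=\{R_{j-1}<|z|<R_j\}$ for $j\geq2$. Note that $R_j\leq8R_{j-1}$. If $\Omega_j$ does not meet $\Lambda$, put $S_j=0$. Otherwise let $n=n(R_j)$. Then $R_j/8<|z_n|<R_j$, and $M(R_j,L_n)\leq8^nM(|z_n|,L_n)$ because $\deg L_n<n$. By \eqref{eq:crit}, Lemma~\ref{lemma:growth}(ii) and $\lambda\leq s$, the numbers
\begin{equation*}
K_j=2+\max_{\partial\Omega_j}|L_n/P|,\qquad\nu_j=j+\lceil\log_2K_j\rceil
\end{equation*}
satisfy $\log K_j\leq\nu_j=O(R_j^{s+\eps})$. Define
\begin{equation*}
S_j(z)=\sum_{z_k\in\Omega_j}\frac{b_k}{P'(z_k)}\,\frac{(z/z_k)^{\nu_j}}{z-z_k}.
\end{equation*}
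For $z\notin\overline{\Omega}_j$ the residue theorem gives
\begin{equation*}
S_j(z)=\frac{1}{2\pi i}\int_{\partial\Omega_j}\frac{L_n(\zeta)}{P(\zeta)}\,\frac{(z/\zeta)^{\nu_j}}{z-\zeta}\,d\zeta,
\end{equation*}
and therefore
\begin{equation*}
|S_j(z)|\leq32\cdot2^{-j}\ \text{ for } |z|\leq R_{j-1}/2,\qquad
|S_j(z)|\leq2K_j|z|^{\nu_j}\ \text{ for } |z|\geq2R_j.
\end{equation*}
Let $S_1$ be the corresponding sum over $|z_k|<R_1$, with $\nu_1=0$. Each $PS_j$ is entire, the series $h=\sum_jPS_j$ converges locally uniformly, and $h(z_k)=b_k$ for all $k$.

The terms with $R_{j-1}\geq2r$, together with $PS_1$, contribute $O(M(r,P))$ to $M(r,h)$. There are $O(\log r)$ other non-zero terms. For each of them $R_j<16r$, and so
\begin{equation*}
M(r,PS_j)\leq M(32r,PS_j)\leq2K_j(32r)^{\nu_j}M(32r,P).
\end{equation*}
Since $\rho(P)\leq\lambda\leq s$, it follows that $\rho(h)\leq s$.
\end{proof}

The upper bound in the next corollary is essentially known, since it can be read from the interpolation results in \cite{HL} and \cite[Lemma~3]{GHW}. In the last two sections we determine to what extent it is exact.

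\begin{corollary} \label{cor:bounds}
Every sequence $\Lambda$ satisfies
\begin{equation*}
\sigma\leq\rho_*(\Lambda)\leq\max\{\lambda,\tau\}\leq\sigma+\lambda.
\end{equation*}
In particular, $\rho_*(\Lambda)=\sigma$ if $\lambda=0$.
\end{corollary}

\begin{proof}
In view of \eqref{eq:st} and \eqref{eq:nehari}, only the middle inequality needs proof. We may assume that $s=\max\{\lambda,\tau\}<\infty$, and then $\sigma\leq s$. By \eqref{eq:L} and \eqref{eq:beta},
\begin{equation*}
2^nM(|z_n|,L_n)\leq2^n(2|z_n|)^{n-1}\sum_{k=1}^n|b_k|\,e^{c_k}\leq\exp\big(O(|z_n|^{s+\eps})\big).
\end{equation*}
Hence \eqref{eq:crit} holds for all $t>s$, and Theorem~\ref{thm:main} applies.
\end{proof}


\section{Removal of zeros}

Deleting points from $\Lambda$ may increase $\rho_*(\Lambda)$. The largest value which can be reached in this way depends only on the geometry of $\Lambda$.

\begin{theorem} \label{thm:sub}
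Let $0\leq s<\infty$. All infinite subsequences of $\Lambda$ are realized by coefficients of order at most $s$ if and only if $\max\{\lambda,\tau\}\leq s$. In fact, every $\Lambda$ has a subsequence $\Gamma=\{a_j\}_{j=1}^\infty$ with $|a_{j+1}|\geq2|a_j|$ such that $\Lambda\setminus\Gamma$ is infinite and
\begin{equation} \label{eq:sub}
\max\big\{\rho_*(\Lambda),\,\rho_*(\Lambda\setminus\Gamma)\big\}=\max\{\lambda,\tau\}.
\end{equation}
\end{theorem}

The proof depends on a comparison of two solutions which share most of their zeros.

\begin{lemma} \label{lemma:diff}
For $i=1,2$, let $f_i$ be a solution of $f''+A_if=0$ with zero-sequence $\Lambda_i$, where $\rho(A_i)\leq s<\infty$. Suppose that the symmetric difference $\Gamma$ of $\Lambda_1$ and $\Lambda_2$ is finite or has exponent of convergence zero, and put $Q(z)=\prod_{a\in\Gamma}(1-z/a)$. Then
\begin{equation*}
H=Q\cdot\Big(\frac{f_1'}{f_1}-\frac{f_2'}{f_2}\Big)
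\end{equation*}
is entire and of order at most $s$. Moreover, $H=0$ on $\Lambda_1\cap\Lambda_2$, and $|H|=|Q'|$ on $\Gamma$.
\end{lemma}

\begin{proof}
Since $f_i''$ vanishes at each $a\in\Lambda_i$, we have $f_i'(z)/f_i(z)=(z-a)^{-1}+O(|z-a|)$ near $a$. Thus $H$ is entire and takes the stated values. By Lemmas~\ref{lemma:linear} and~\ref{lemma:growth}(i), $\log^+|f_i'/f_i|=O(r^{s+\eps})$ on $|z|=r$ for all $r$ outside a set of finite measure. Since $Q$ has order zero, the maximum principle gives $\rho(H)\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Neither $\lambda$ nor $\tau$ increases when we pass to a subsequence. By Corollary~\ref{cor:bounds}, and since the infimum defining $\rho_*$ is attained, each infinite subsequence is realized by a coefficient of order at most $\max\{\lambda,\tau\}$. Thus it suffices to find $\Gamma$ for which the inequality $\geq$ holds in \eqref{eq:sub}.

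Choose $a_j=z_{k_j}$ such that $k_{j+1}\geq k_j+2$, $|a_{j+1}|\geq2|a_j|\geq4$ and $\log^+c_{k_j}/\log|a_j|\to\tau$. Suppose that both $\Lambda$ and $\Lambda\setminus\Gamma$ are realized by coefficients of order at most $s<\infty$, and let $H$ be given by Lemma~\ref{lemma:diff}. Then
\begin{equation*}
|H(a_j)|=\frac{1}{|a_j|}\prod_{i\neq j}\Big|1-\frac{a_j}{a_i}\Big|\geq\frac{1}{|a_j|}\prod_{i=1}^\infty(1-2^{-i})>0.
\end{equation*}
So $H\not\equiv0$, while $H$ vanishes on $\Lambda\setminus\Gamma$, whose exponent of convergence is $\lambda$. Hence $\lambda\leq s$. Next we apply Jensen's formula in the disc $|z-a_j|\leq1$, as is customary for interpolating sequences \cite{BL}. This disc contains no other point of $\Gamma$, and so
\begin{equation*}
c_{k_j}\leq\log M(|a_j|+1,H)-\log|H(a_j)|=O(|a_j|^{s+\eps}).
\end{equation*}
Therefore $\tau\leq s$.
\end{proof}

Below the exponent of convergence, the problem is rigid.

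\begin{corollary} \label{cor:rigid}
Suppose that $\Lambda$ is realized by a coefficient $A$ with $\rho(A)<\lambda$. Then no other coefficient of order less than $\lambda$ realizes $\Lambda$, and hence $\rho_*(\Lambda)=\rho(A)$. If $\Lambda'\neq\Lambda$ differs from $\Lambda$ by finitely many points, then $\rho_*(\Lambda')\geq\lambda$.
\end{corollary}

\begin{proof}
Let $A_2$ have order less than $\lambda$ and realize a sequence $\Lambda_2$ whose symmetric difference with $\Lambda$ is finite, possibly empty. Apply Lemma~\ref{lemma:diff} with $A_1=A$ and $\Lambda_1=\Lambda$. The function $H$ has order less than $\lambda$ and vanishes on a sequence with exponent of convergence $\lambda$. Thus $H\equiv0$ and $f_1/f_2$ is constant, which gives $\Lambda_2=\Lambda$ and $A_2=A$.
\end{proof}

\begin{example}
The sequence $\Z+1/2$ is realized by $A=\pi^2$, and has $\lambda=1$ and $\tau=0$. If one point is deleted, then the least order of a realizing coefficient becomes exactly $1$, by Corollaries~\ref{cor:bounds} and~\ref{cor:rigid}. \hfill$\diamond$
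\end{example}

\begin{example}
The function $f(z)=e^{-z/2}\cos(e^z)$ solves \eqref{eq:de} for $A(z)=e^{2z}-1/4$. Its zero-sequence has $\lambda=\infty$ and $\sigma\leq1$. By Corollary~\ref{cor:rigid}, deleting one zero, or moving it by an arbitrarily small amount, produces a sequence which no coefficient of finite order realizes. Thus Theorem~\ref{thm:bank} does not extend to $\lambda=\infty$. Any criterion which covers this case must, like \eqref{eq:crit}, be sensitive to the exact position of every point. \hfill$\diamond$
\end{example}


\section{Values of the least order}

Corollary~\ref{cor:bounds} places $\rho_*(\Lambda)$ between $\sigma$ and $\sigma+\lambda$. These two exponents impose no further restriction, even for positive sequences.

\begin{theorem} \label{thm:range}
Let $0\leq\lambda_0\leq\infty$ and $0\leq\sigma_0,\rho_0<\infty$. There exists a sequence $\Lambda$ with $\lambda=\lambda_0$, $\sigma=\sigma_0$ and $\rho_*(\Lambda)=\rho_0$ if and only if
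\begin{equation*}
\sigma_0\leq\rho_0\leq\sigma_0+\lambda_0.
\end{equation*}
In this case $\Lambda$ can be chosen on the positive real axis.
\end{theorem}

The difficult range is $\rho_0<\lambda_0$. There Corollary~\ref{cor:rigid} leaves no freedom to adjust individual points, so the zeros and the coefficient have to be built together. Examples with $\rho(A)<\lambda<\infty$ are provided by polynomial coefficients, and by the work of Bergweiler and Eremenko \cite{BE}, where $1/2<\rho(A)<1$ and $1/\rho(A)+1/\lambda=2$. We show that the two exponents can be prescribed independently.

\begin{theorem} \label{thm:construct}
Let $0\leq\lambda_0\leq\infty$ and $0\leq\sigma_0\leq\rho_0<\infty$. There is a transcendental entire function $A$ of order $\rho_0$ which realizes a positive sequence $\Lambda$ with $\lambda=\lambda_0$ and $\sigma=\sigma_0$.
\end{theorem}

The sequence will consist of small, slightly deformed copies of the zeros of Hermite polynomials. We need a quantitative stability property of Stieltjes' equations for these zeros \cite[Section~6.7]{Szego}. Let $\nm{\cdot}$ be the maximum norm in $\R^N$, and put
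\begin{equation*}
X_N=\big\{x\in\R^N:\nm{x}\leq2N,\ |x_k-x_l|\geq(2N)^{-1}\text{ for }k\neq l\big\}.
\end{equation*}

\begin{lemma} \label{lemma:stieltjes}
Let $N\geq2$, and let $\Psi:X_N\to\R^N$ be continuous with $\nm{\Psi(x)}\leq(32N^4)^{-1}$ for all $x\in X_N$. Then there exists $x\in X_N$ such that
\begin{equation} \label{eq:stieltjes}
x_k-\sum_{l\neq k}\frac{1}{x_k-x_l}=\Psi_k(x),\quad k=1,\dotsc,N.
\end{equation}
\end{lemma}

\begin{proof}
The Hermite polynomial of degree $N$ solves $y''-2xy'+2Ny=0$. Its zeros $\xi_1,\dotsc,\xi_N$ are real and simple, and therefore satisfy $\xi_k=\sum_{l\neq k}(\xi_k-\xi_l)^{-1}$. Multiplying by $\xi_k$ and summing, we get $\sum\xi_k^2=N(N-1)/2$. Hence $|\xi_k|\leq N$, and $|\xi_k-\xi_l|\geq1/N$ for $k\neq l$ by Lemma~\ref{lemma:melnikov}.

Let $\eta=(16N^4)^{-1}$ and $x=\xi+y$, where $\nm{y}\leq\eta$. Then $x\in X_N$, and the left-hand side of \eqref{eq:stieltjes} equals $(Ty)_k-F_k(y)$, where
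\begin{equation*}
(Ty)_k=y_k+\sum_{l\neq k}\frac{y_k-y_l}{(\xi_k-\xi_l)^2},\qquad
F_k(y)=\sum_{l\neq k}\frac{(y_k-y_l)^2}{(\xi_k-\xi_l)^2(x_k-x_l)}.
\end{equation*}
By considering an index for which $|y_k|$ is largest, we see that the linear map $T$ satisfies $\nm{Ty}\geq\nm{y}$. Also $\nm{F(y)}\leq8N^4\eta^2=\eta/2$. Thus $y\mapsto T^{-1}\big(F(y)+\Psi(\xi+y)\big)$ maps the cube $\nm{y}\leq\eta$ continuously into itself, and Brouwer's fixed point theorem gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Call a meromorphic function $u$ \emph{balanced} if $u(z)=(z-a)^{-1}+O(|z-a|)$ near each of its poles $a\in\C$. We construct real balanced rational functions $u_j$ with positive poles, together with numbers $r_j$, starting from $u_0=0$ and $r_0=1$.

\subsubsection*{The inductive step}
Suppose that $u_{j-1}$ is given, and let $\Pi(z)=\prod(z-a)$, where $a$ runs through its poles in $\C$. For a large parameter $r$, put
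\begin{equation*}
N=\big\lfloor r^{\min\{\lambda_0,j\}}\big\rfloor+1,\qquad
\delta=\exp\big(-r^{\sigma_0+1/j}\big),\qquad
\nu=\big\lceil r^{\rho_0+2/j}\big\rceil.
\end{equation*}
In this step $j$ and $u_{j-1}$ are fixed while $r\to\infty$. Thus $\delta$ tends to zero faster than any power of $1/r$, and $\log(1/\delta)=o(\nu)$. The polynomial
\begin{equation*}
W(z)=\frac{\Pi(z)}{\Pi(r)}\Big(\frac zr\Big)^{\nu}
\end{equation*}
satisfies $W(r)=1$, and for large $r$ we have $W>0$ and $|W'/W|\leq\nu$ on $[r-1,r+1]$. For $x\in X_N$ let $w_k=r+\delta x_k$. Then $|w_k-r|\leq2N\delta\leq1$ and $W(w_k)=1+O(\nu N\delta)$, uniformly in $x$. Define
\begin{equation*}
G(z)=\sum_{k=1}^N\frac{1}{W(w_k)(z-w_k)}-\frac{z-r}{\delta^2},\qquad u_j=u_{j-1}+WG.
\end{equation*}

Since $WG$ vanishes at the poles of $u_{j-1}$, the function $u_j$ has the required expansion at these points. At $w_k$ it has a simple pole with residue $1$. The constant term of its Laurent expansion there, multiplied by $\delta$, is
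\begin{equation*}
\sum_{l\neq k}\frac{1}{x_k-x_l}-x_k+\Psi_k(x),
\end{equation*}
where
\begin{equation*}
\Psi_k(x)=\delta\,u_{j-1}(w_k)+\delta\,\frac{W'(w_k)}{W(w_k)}
+\sum_{l\neq k}\frac{W(w_k)/W(w_l)-1}{x_k-x_l}-\big(W(w_k)-1\big)x_k.
\end{equation*}
The map $\Psi$ is real and continuous on $X_N$. Since $u_{j-1}$ is rational, $\nm{\Psi(x)}\leq\delta r^{C}$ with $C$ independent of $r$ and $x$. For large $r$, Lemma~\ref{lemma:stieltjes} therefore provides $x\in X_N$ for which $u_j$ is balanced. Fix such an $x$.

We claim that the following properties hold for all large $r$:
\begin{enumerate}
\item[(a)] $|W(z)G(z)|\leq2^{-j}$ for $|z|\leq r/2$;
\item[(b)] $|W(z)G(z)|\leq|z|^{2\nu}$ for $|z|\geq r/2$ and $|z-r|\geq2$;
\item[(c)] $|u_j(z)|\geq2^{\nu}$ for $z\in[2r,3r]$;
\item[(d)] $\delta^2\leq|w_k-w_l|\leq\delta^{1/2}\leq r^{-j}$ for $k\neq l$.
\end{enumerate}
Indeed, $|G(z)+(z-r)\delta^{-2}|\leq2N$ when $|z-r|\geq2$. In (a) we have $|W|\leq2^{-\nu}$ and $|G|\leq2N+2r\delta^{-2}=e^{o(\nu)}$. In (b) we have $|W(z)|\leq|z|^{\nu+\deg\Pi}r^{-\nu}$ and $|G(z)|\leq|z|r^\nu$, while $\deg\Pi+1\leq\nu$. In (c) we have $W\geq2^\nu$, $|G|\geq2$ and $|u_{j-1}|\leq2^\nu$. Finally, (d) follows from $\delta/(2N)\leq|w_k-w_l|\leq4N\delta$.

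Choose $r=r_j\geq6r_{j-1}$ so large that all of this holds and that $\nu=\nu_j$ exceeds its values in the previous steps.

\subsubsection*{The limit}
By (a), the functions $u_j$ converge to a meromorphic function $u$ whose sequence $\Lambda$ of poles consists of all the points $w_k$ from all steps. The function $u$ is balanced, because all terms added after the $j$th step vanish at the poles of $u_j$. Hence $h=v-u$ is entire and $h(z_k)=b_k$ for all $k$. By Lemma~\ref{lemma:linear}, $A=-u'-u^2$ realizes $\Lambda$, and $\rho(A)=\max\{\sigma,\rho(h)\}$.

The $j$th step places $\lfloor r_j^{\min\{\lambda_0,j\}}\rfloor+1\geq2$ points in $[r_j-1,r_j+1]$, and $r_j\geq6r_{j-1}$. Hence $\lambda=\lambda_0$. By (d), these points satisfy
\begin{equation*}
\log\log(1/d_k)=(\sigma_0+1/j)\log r_j+O(1),
\end{equation*}
so that $\sigma=\sigma_0$. Moreover, (d) and \eqref{eq:nehari} give $M(r_j+2,A)\geq r_j^{2j}$, and thus $A$ is transcendental.

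Every interval $[R,2R]$ with large $R$ contains a number $t\notin E$ such that $|t-r_j|\geq2$ for all $j$. If $J$ is the largest index with $r_J\leq2t$, then (a) and (b) give $|u|\leq1+Jt^{2\nu_J}$ on $|z|=t$. Here $J=O(\log t)$, $\nu_J\leq(2t)^{\rho_0+2/J}+1$, and $J\to\infty$ as $t\to\infty$. Together with Lemma~\ref{lemma:growth}(i) and $\sigma_0\leq\rho_0$, this shows that $\rho(h)\leq\rho_0$. If $\sigma_0=\rho_0$, we are done. If $\sigma_0<\rho_0$, choose $t\in[2r_j,3r_j]\setminus E$. By (a), (c) and Lemma~\ref{lemma:growth}(i),
\begin{equation*}
|h(t)|\geq2^{\nu_j}-1-\exp\big(O(r_j^{\sigma_0+\eps})\big).
\end{equation*}
Since $\nu_j\geq r_j^{\rho_0}$, we get $\rho(h)=\rho_0$. In both cases $\rho(A)=\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The inequalities are necessary by Corollary~\ref{cor:bounds}. Suppose that they hold. If $\rho_0<\lambda_0$, then the sequence in Theorem~\ref{thm:construct} has $\rho_*(\Lambda)=\rho_0$ by Corollary~\ref{cor:rigid}.

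Let $\lambda_0\leq\rho_0$. Put $r_j=10^j$, and let $\Lambda$ be the union of the blocks
\begin{equation*}
\big\{r_j+k\delta_j/N_j:k=0,\dotsc,N_j-1\big\},\quad j\in\N,
\end{equation*}
where
\begin{equation*}
(N_j,\delta_j)=
\begin{cases}
\big(\lfloor r_j^{\rho_0-\sigma_0}\rfloor+2,\ \exp(-r_j^{\sigma_0})\big), & j\text{ odd},\\[2pt]
\big(\lfloor r_j^{\lambda_0}\rfloor+2,\ 1\big), & j\text{ even}.
\end{cases}
\end{equation*}
The $j$th block has $N_j\geq3$ points, whose mutual distances lie between $\delta_j/N_j$ and $\delta_j$. Since $\rho_0-\sigma_0\leq\lambda_0$, it follows that $\lambda=\lambda_0$ and $\sigma=\sigma_0$. Both exponents remain the same if at most one point is deleted from each block.

In an odd block $(N_j-1)r_j^{\sigma_0}\leq c_k\leq N_j(r_j^{\sigma_0}+\log N_j)$, and in an even block $c_k\leq N_j\log N_j$. Hence $\tau=\rho_0$. The subsequence $\Gamma$ in Theorem~\ref{thm:sub} meets each block at most once. By \eqref{eq:sub}, one of the sequences $\Lambda$ and $\Lambda\setminus\Gamma$ has all the required properties.
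\end{proof}


\end{document}
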